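\documentclass[11pt]{amsart}
\usepackage[english]{babel}
\usepackage{array,mathpazo,amsmath,amssymb,mathtools,enumerate}
\usepackage[colorlinks=true]{hyperref}

\def\lto{\longrightarrow}
\def\xto{\xrightarrow}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\calf}{{\mathcal F}}
\newcommand{\calg}{{\mathcal G}}
\newcommand{\calt}{{\mathcal T}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\bfa}{{\mathbf a}}
\newcommand{\bfb}{{\mathbf b}}
\newcommand{\bfp}{{\mathbf p}}
\newcommand{\bfq}{{\mathbf q}}
\newcommand{\bfs}{{\mathbf s}}
\newcommand{\bfz}{{\mathbf z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fo}{{\mathfrak o}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\Tw}{\mathsf{Tw}}
\newcommand{\diag}{\mathsf{diag}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\car}{char}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
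\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}

\swapnumbers
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remarks}[defn]{Remarks}
\newtheorem{sit}[defn]{}
\theoremstyle{plain}
\newtheorem{proposition}[defn]{Proposition}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{theorema}[defn]{Theorem A}
\newtheorem{theoremb}[defn]{Theorem B}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}

\begin{document}
\title[Normal Forms for Vector Bundles]
{Moore Matrices and Normal Forms for All Vector Bundles on a Plane Elliptic Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We write down minimal matrix factorizations for all indecomposable vector bundles, of every rank and
degree, on a smooth plane cubic with a rational point over an arbitrary field.
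For a Hesse cubic over an algebraically closed field of characteristic not $3$ we also obtain block
triangular normal forms, in which {\em Moore matrices} are linked in a pattern dictated by the
Euclidean algorithm.
\end{abstract}
\maketitle

{\footnotesize\tableofcontents}

\section{Matrix Factorizations of Smooth Plane Cubics and Statement of the Results}

\begin{sit}
Let $K$ be a field and $f\in S=K[x_0,x_1,x_2]$ a cubic form such that $E=V(f)\subset\PP^2$ is
{\em elliptic}, that is, smooth with a $K$--rational point. Every vector bundle $F$ on $E$ has a
{\em minimal presentation}
\[
0\lto\calg_1\xto{\ A\ }\calg_0\lto F\lto 0\,,
\]
where the $\calg_i$ are sums of line bundles on $\PP^2$ and $A$ is a square matrix of forms without
nonzero constant entries. The matrix $A$ is unique up to equivalence, the entries of $B=fA^{-1}$ lie in
$S$, and $(A,B)$ is the {\em matrix factorization} of the graded maximal Cohen--Macaulay module
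$\Gamma_*(F)$ over $S/(f)$; see \cite{Ei}. All such modules arise in this way.
The bundle is {\em Ulrich} if $\calg_1=\calo_{\PP^2}(-1)^n$ and $\calg_0=\calo_{\PP^2}^n$.

The purpose of this paper is to give formulas for $A$ and $B$ for every indecomposable $F$.
\end{sit}

Over an algebraically closed field the bundles themselves were classified by Atiyah \cite{At}, and
Kahn \cite{Ka} derived from this a classification of the modules. Neither result provides the matrices.
The most complete formulas so far concern Ulrich bundles on a {\em Hesse cubic},
\begin{equation}\label{hesse}
f=x_0^3+x_1^3+x_2^3-\lambda x_0x_1x_2\,,\qquad \lambda^3\neq 27\,,
\end{equation}
and are expressed through the {\em Moore matrices}
\[
M_{a,x}=\begin{pmatrix}
a_0x_0&a_1x_2&a_2x_1\\
a_1x_1&a_2x_0&a_0x_2\\
a_2x_2&a_0x_1&a_1x_0
\end{pmatrix},\qquad \det M_{a,x}=a_0a_1a_2\,f\quad\text{if } f(a)=0\,.
\]
We write $\bfa\in E$ for the point with coordinates $a$, and on a Hesse cubic we use the group law
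with origin $\fo=[0{:}-1{:}1]$.

\begin{theorem}[Buchweitz--Pavlov \cite{BP}, Pavlov \cite{Pa17}]\label{known}
Let $f$ be as in \eqref{hesse}, over an algebraically closed field with $\car K\neq2,3$.
\begin{enumerate}[\rm(a)]
\item The Ulrich line bundles are the cokernels of the $M_{a,x}$ with $\bfa\in E$ and
$a_0a_1a_2\ne0$, and the point $3\bfa$ is a complete invariant.
\item The indecomposable Ulrich bundles of rank $2$, and for $K=\mathbb C$ those of any rank, are
presented by block triangular matrices whose blocks are Moore matrices.\qed
\end{enumerate}
\end{theorem}

The modules of rank one were determined by Laza--Pfister--Popescu \cite{LPP} for the Fermat cubic and by
Galinat \cite{Ga} for Weierstra\ss\ cubics. Ishitsuka \cite{Is} treats Ulrich line bundles over any
field, and Buckley \cite{Bu} linear matrices of size $6$ for Weierstra\ss\ cubics. For general rank and
degree, Pavlov \cite{Pa15} found the Betti tables, while \cite{LPP,Ga} offer procedures for computing
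a given factorization by machine. Explicit factorizations for all modules of higher rank are
described in the introduction of \cite{Ga} as seemingly ``out of reach''.

\begin{sit}\label{euclid}
It will suffice to treat bundles of rank $r$ and degree $d$ with $2r\leqslant d\leqslant 3r$, as all
others are reached by twisting, transposing, and interchanging $A$ and $B$; see Corollary \ref{all}.
In this range we can write uniquely
\[
r=h(c+e)\,,\qquad d=h(2c+3e)\,,\qquad\text{with $h\geqslant1$ and coprime $c,e\geqslant0$,}
\]
and we let $\Ind_h(c,e)$ be the set of isomorphism classes of indecomposable bundles of this rank and
degree. The {\em Atiyah bundle} $\calf_h$ is the unique indecomposable bundle of rank $h$ and degree
$0$ that has a nonzero section. The indecomposable Ulrich bundles are the members of the sets
$\Ind_h(0,1)$ other than $\calf_h(1)$.

For $c,e>0$ the {\em predecessor} of $(c,e)$ is $(c-e,e)$ if $c>e$, and $(c,e-c)$ if $c\leqslant e$.
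Passing repeatedly to the predecessor is the Euclidean algorithm, and it ends at $(1,0)$.
\end{sit}

\begin{sit}\label{divdiff}
Let $\Lambda$ be a commutative $K$--algebra and $b=(1,b_1,b_2)\in\Lambda^3$ a zero of $f$. Put
$\ell_i=x_i-b_ix_0$. A form $g\in\Lambda[x_0,x_1,x_2]$ has the {\em divided differences}
\begin{align*}
\Delta_1g&=\big(g(x_0,x_1,x_2)-g(x_0,b_1x_0,x_2)\big)/\ell_1\,,\\
\Delta_2g&=\big(g(x_0,b_1x_0,x_2)-g(x_0,b_1x_0,b_2x_0)\big)/\ell_2\,.
\end{align*}
These are again forms, and $g=\ell_1\Delta_1g+\ell_2\Delta_2g$ whenever $g(b)=0$. Thus
\[
N_b=\begin{pmatrix}\ell_2&\Delta_1f\\-\ell_1&\Delta_2f\end{pmatrix}
\]
has determinant $f$.
\end{sit}

\begin{defn}\label{tiling}
Let $Q_{1,0}$ be the empty matrix with one row, and $Q_{0,1}$ the empty matrix with one column.
For coprime $c,e>0$ define the $c\times e$ matrix $Q_{c,e}$ by
\[
Q_{c,e}=\begin{pmatrix}Q_{c-e,e}\\ \id_e\end{pmatrix}\ \text{ if } c>e\,,\qquad
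Q_{c,e}=\begin{pmatrix}Q_{c,e-c}&\id_c\end{pmatrix}\ \text{ if } c\leqslant e\,.
\]
In other words, cut the rectangle into squares as Euclid does and fill each square with an identity
matrix. The rows, or columns, added in one step form a {\em packet}. The row or column we started
from is the {\em initial packet}. For example, with lines between the packets,
\[
Q_{3,5}=\left(\begin{array}{c|c|ccc}1&1&1&0&0\\\hline 1&0&0&1&0\\0&1&0&0&1\end{array}\right).
\]
\end{defn}

\begin{sit}\label{labels}
Let $f$ be as in \eqref{hesse}, with $K$ algebraically closed and $\car K\ne3$, and put
$\Lambda_h=K[t]/(t^h)$. An {\em $h$--jet} is a zero of $f$ in $\Lambda_h^3$ that defines a closed embedding
$\Spec\Lambda_h\to E$. One obtains it by expanding the coordinates in a local parameter $t$ at a point.
A {\em labelling} of $Q_{c,e}$ assigns nontrivial zeros $b^i$ of $f$ to the rows and $a^j$ to the columns
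so that
\begin{itemize}
\item the label is constant on each packet, is an $h$--jet on the initial packet, and lies in $K^3$ on
all the others;
\item the underlying points $\bfb^i$ of different packets of rows are different;
\item the points $3\bfa^j$ of different packets of columns are different, and none of them is $\fo$.
\end{itemize}
The condition $3\bfa\neq\fo$ says that $a_0a_1a_2$ is a unit, as $x_0x_1x_2=0$ cuts out the nine flexes.
For a row label $b=(1,b_1,b_2)$ and a column label $a$, let $v$ be a row of the adjugate
$M_{a,b}^{\adj}$ that is nonzero modulo $t$, and form the $2\times3$ matrix of linear forms
\[
C_{b,a}=x_0\begin{pmatrix}v\cdot\Delta_1M_{a,x}\\ v\cdot\Delta_2M_{a,x}\end{pmatrix}
=x_0\begin{pmatrix}v\cdot M_{a,(0,1,0)}\\ v\cdot M_{a,(0,0,1)}\end{pmatrix}.
\]
If $\bfb$ lies on $x_0=0$, another coordinate takes the role of $x_0$ in (\ref{divdiff}) and in the
first expression for $C_{b,a}$. We regard matrices over $\Lambda_h[x_0,x_1,x_2]$ as matrices over $S$
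by substituting a nilpotent Jordan block of size $h$ for $t$.
\end{sit}

Our first result contains Theorem \ref{known} as the case $(c,e)=(0,1)$.

\begin{theorema}
Let $E$ be a smooth Hesse cubic over an algebraically closed field with $\car K\neq3$. Fix $h,c,e$ as in
{\rm(\ref{euclid})} and write $Q_{c,e}=(q_{ij})$.
\begin{enumerate}[\rm(a)]
\item For each labelling, the block matrix
\[
A=\begin{pmatrix}
\diag(N_{b^1},\dots,N_{b^c})&\big(q_{ij}\,C_{b^i,a^j}\big)_{i,j}\\[3pt]
0&\diag(M_{a^1,x},\dots,M_{a^e,x})
\end{pmatrix}
\]
is a minimal presentation of an indecomposable vector bundle of rank $h(c+e)$ and degree $h(2c+3e)$.
\item Conversely, every such bundle other than $\calf_h(1)$ is obtained from some labelling.
\item Two labellings give isomorphic bundles if, and only if, they give the same point
\[
\bfs=\bfb^1+\dots+\bfb^c+3\bfa^1+\dots+3\bfa^e\in E\,.
\]
\end{enumerate}
\end{theorema}

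\begin{remarks}
\begin{enumerate}[\rm(a)]
\item The second factor $B=fA^{-1}$ has the same block pattern. In place of $N_b$, $M_{a,x}$,
$C_{b,a}$ it contains $N_b^{\adj}$, $M'_a=M_{a,x}^{\adj}/(a_0a_1a_2)$ and $-N_b^{\adj}C_{b,a}M'_a/f$.
\item For $3\bfa\ne\fo$, a $2$--jet at $\bfa$ is $a+ta'$, where $a'$ represents the residual point $-2\bfa$ of
the tangent line. This gives the matrices of rank two from \cite{BP}. The sign agrees with
\cite{Pa17}; the arXiv version of \cite{BP} prints $2\bfa$.
\item A footnote in that version suggests that Theorem \ref{known}(a) holds over any field with six
sixth roots of unity. This is not so. The Fermat cubic over $\mathbb F_7$ has nine rational points, hence
eight Ulrich line bundles, but no rational point with $a_0a_1a_2\neq0$, because nonzero cubes in
$\mathbb F_7$ equal $\pm1$.
\end{enumerate}
\end{remarks}

Over a general field, then, Moore matrices do not suffice, and there may be too few points for a
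labelling. Our second normal form needs just one rational point, applies to any equation in any
characteristic, and includes the Atiyah bundles.

\begin{defn}\label{tree}
We define oriented trees $\Theta_{c,e}$ with vertices $1,\dots,c+e$, one of which is the {\em root}.
The trees $\Theta_{1,0}$ and $\Theta_{0,1}$ consist of the root alone. For coprime $c,e>0$,
\begin{itemize}
\item if $c>e$, raise the numbers of the vertices of $\Theta_{c-e,e}$ by $e$ and add the arrows
$i\to i+e$ for $1\leqslant i\leqslant e$;
\item if $c\leqslant e$, add to $\Theta_{c,e-c}$ the arrows $i\to i+c$ for $e-c<i\leqslant e$.
\end{itemize}
The root is that of the predecessor.
\end{defn}

\begin{sit}\label{module}
Let $K$ be arbitrary and fix $\bfp\in E(K)$. Given a closed point $\bfz\in E$, choose coordinates such
that $\bfp=[1{:}0{:}0]$, the line $x_0=0$ misses $\bfz$, and the line $x_1=0$ is not tangent at $\bfp$ and
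misses $\bfz$ unless $\bfz=\bfp$. This is possible over every field, because a vector space is not the
union of two proper subspaces and at least three rational lines pass through $\bfp$.

Let $\Lambda$ be the ring of rational functions on $E$ that are regular at $\bfp$ and $\bfz$, and
$b_1,b_2\in\Lambda$ the two affine coordinate functions. Then $b=(1,b_1,b_2)$ is a zero of $f$, and
$b_1$ generates the ideal of $\bfp$ in $\Lambda$. We therefore have the operator
\[
\delta\colon\Lambda\to\Lambda\,,\qquad\delta\varphi=(\varphi-\varphi(\bfp))/b_1\,.
\]
For $m\geqslant1$ put $Z=\Lambda/\fm_\bfz^m$ and $h=\dim_KZ=m\deg\bfz$. Let $\varphi\in\Lambda$ act on
$T=Z^{c+e}$ by the matrix whose entry in row $j$ and column $i$ is
\[
\begin{cases}
\delta^k\varphi&\text{if an oriented path of length $k\geqslant0$ from $i$ to $j$ meets the root,}\\
(\delta^k\varphi)(\bfp)&\text{if there is such a path and it avoids the root,}\\
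0&\text{if $\Theta_{c,e}$ has no oriented path from $i$ to $j$.}
\end{cases}
\]
This makes $T$ a $\Lambda$--module; see (\ref{steps}). Let $W\subseteq T$ be the sum of the first $e$
summands. If $c>0$, let $e'$ be the remainder of $e$ modulo $c$, and $V\subseteq T$ the sum of the
$c$ summands with index $i\leqslant e'$ or $2e'<i\leqslant c+e'$. If $c=0$ and $\bfz\neq\bfp$, put $V=0$.
We call the remaining case, $c=0$ and $\bfz=\bfp$, {\em exceptional}. There $T=W=K[b_1]/(b_1^h)$, and we
put $V=K\cdot1$.

Finally, write $f=x_1g_1+x_2g_2$ with quadrics $g_i\in S$, and set
\[
\kappa=g_2(b)\in\Lambda\,,\qquad P_1=b_1g_2-\kappa x_0x_1\,,\qquad P_2=-b_1g_1-\kappa x_0x_2\,,
\]
\[
\widetilde A=\begin{pmatrix}
\ell_2&\Delta_1f&\Delta_1P_1&\Delta_1P_2\\
-\ell_1&\Delta_2f&\Delta_2P_1&\Delta_2P_2\\
0&0&-x_1&-x_2\\
0&0&g_2&-g_1
\end{pmatrix}.
\]
The entries of $\widetilde A$ lie in $S\otimes_K\Lambda$ and so act on $S\otimes_KT$.
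\end{sit}

\begin{theoremb}
Let $E$ be any plane elliptic curve over any field, with the notation of {\rm(\ref{module})}.
\begin{enumerate}[\rm(a)]
\item Outside the exceptional case, the first three rows of $\widetilde A$, viewed as a map
\[
A\colon S\otimes(T\oplus V\oplus W\oplus W)\lto S\otimes(T\oplus T\oplus W)\,,
\]
form a minimal presentation of a bundle in $\Ind_h(c,e)$. Its class does not depend on the choice of
coordinates or of the $g_i$.
\item Every member of $\Ind_h(c,e)$ other than $\calf_h(1)$ arises in this way from exactly one pair
$(\bfz,m)$ with $m\deg\bfz=h$.
\item In the exceptional case, keep also the fourth row and follow it by the linear form
$\epsilon\colon T\to K$ that extracts the coefficient of $b_1^{h-1}$. The resulting matrix $A$ of size
$3h+1$ is a minimal presentation of $\calf_{h+1}(1)$.
\end{enumerate}
In all cases the second factor $B$ is given by formula \eqref{B} below.
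\end{theoremb}

\begin{cor}\label{all}
Up to a twist by some $\calo_E(n)$, every indecomposable vector bundle on $E$ is either $\calo_E$ or has
one of the matrices $A$, $B$, $A^T$, $B^T$ from Theorem B as its minimal presentation.
\end{cor}

Both proofs run the Euclidean algorithm on bundles by means of universal extensions. That method is
Atiyah's \cite{At}, and we use it in the language of twist functors \cite{ST}. The point here is to find
presentations on which each step merely appends an identity block. Reduction by syzygies appears, for
Betti tables, in \cite{Pa15}. Up to conventions, the adjacency matrices of the trees $\Theta_{c,e}$ are
the canonical forms of Bodnarchuk--Drozd \cite{BD} for the gluing data of stable bundles on a
{\em cuspidal} cubic; see also \cite{BH}.

Section 2 collects the facts on universal extensions and proves Theorem A. Theorem B and its corollary
are proved in Section 3.

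\section{Proof of Theorem A}

In the first two subsections $K$ and $E$ are arbitrary. Extension groups are taken over $\calo_E$, and
$[\bfq]$ denotes the divisor of a point $\bfq$.

\subsection*{Universal Extensions}

\begin{sit}\label{facts}
For coherent sheaves on $E$, Serre duality reads $\Ext^1(F,G)\cong\Hom(G,F)^*$, and Riemann--Roch gives
\[
\dim\Hom(F,G)-\dim\Ext^1(F,G)=\rank F\deg G-\deg F\rank G\,.
\]
By duality the Harder--Narasimhan filtration splits, so indecomposable bundles are semistable.
As $E$ is a smooth curve, the indecomposable objects of the derived category $D^b(E)$ are the shifts of
indecomposable sheaves.
\end{sit}

\begin{theorem}[Mukai \cite{Mu}, Seidel--Thomas \cite{ST}]
For every line bundle $L$ on $E$, the twist functor
\[
\Tw_L(F)=\Cone\big(\RHom(L,F)\otimes L\to F\big)
\]
is an autoequivalence of $D^b(E)$, with inverse
$\Tw_L^{-1}(F)=\Cone\big(F\to\RHom(F,L)^*\otimes L\big)[-1]$.\qed
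\end{theorem}

These are adjoint integral functors, so the statement can be checked over the algebraic closure and holds over
any field.

\begin{sit}
An extension $0\to F\to F'\to L^n\to0$ is {\em universal} if the connecting map
$\Hom(L,L^n)\to\Ext^1(L,F)$ is bijective. Dually, $0\to L^n\to F'\to F\to0$ is {\em universal} if
$\Hom(L^n,L)\to\Ext^1(F,L)$ is bijective.

For a torsion sheaf $\calt$, define the bundle $X_\calt$ by the exact sequence
\begin{equation}\label{XT}
0\lto X_\calt\lto\calo_E(1)\otimes H^0(\calt)\lto\calt(1)\lto0\,.
\end{equation}
For a bundle $F$, let $\Omega F$ be the kernel of the evaluation map $H^0(F)\otimes\calo_E\to F$.
\end{sit}

\begin{lemma}\label{twists}
Let $X$ and $Y$ be line bundles of degrees $2$ and $3$.
\begin{enumerate}[\rm(a)]
\item The functor $\calt\mapsto X_\calt$ is exact and fully faithful. It induces a bijection from the
sheaves $\calo_E/\fm_\bfz^m$ with $m\deg\bfz=h$ to $\Ind_h(1,0)$.
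\item Let $c>0$ and $F\in\Ind_h(c,e)$. Then $\Hom(Y,F)=0$, $\dim\Ext^1(Y,F)=hc$, and the middle
term of a universal extension $0\to F\to F'\to Y^{hc}\to0$ is $\Tw_YF$. This defines a bijection
$\Ind_h(c,e)\to\Ind_h(c,e+c)$.
\item Let $e>0$ and $F\in\Ind_h(c,e)$. Then $\Hom(F,X)=0$, $\dim\Ext^1(F,X)=he$, and the middle
term of a universal extension $0\to X^{he}\to F'\to F\to0$ is $\Tw_X^{-1}F$. This defines a bijection
$\Ind_h(c,e)\to\Ind_h(c+e,e)$.
\item The assignment $F\mapsto\Omega F$ is a bijection from the indecomposable bundles with slope in
$[2,3]$ to those with slope in $[-2,-3/2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), exactness is clear and $X_\calt=\Tw_{\calo_E(1)}(\calt(1))[-1]$. In (b) and (c) the vanishing follows
from semistability and the dimension from Riemann--Roch. The triangle defining the twist is then the
universal extension. In (d), if $F$ has rank $r$ and degree $d$, then $H^1(F)=0$ and $\dim H^0(F)=d>r$,
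so $\Omega F\neq0$. The indecomposable object $\Tw_{\calo_E}F$ has only one cohomology sheaf, whence
$\Omega F=\Tw_{\calo_E}F[-1]$, of rank $d-r$ and degree $-d$.

Each of the four maps is thus induced by an autoequivalence $\Psi$ that acts on the pairs (rank, degree) by
an automorphism of $\mathbb Z^2$. So it is injective and preserves indecomposability. If $G$ belongs to the
target set, then $\Psi^{-1}G=F[n]$ for an indecomposable sheaf $F$. Rank and degree force $n$ to be even
and $F$ to belong to the source set. Then $\Psi F$ is a sheaf, so $n=0$.
\end{proof}

\begin{sit}\label{slope3}
For $\bfp\in E(K)$, part (a) shows that $\Ind_h(0,1)$ consists of the pairwise distinct bundles
$X_\calt([\bfp])$ with $\calt=\calo_E/\fm_\bfz^m$ and $m\deg\bfz=h$. As
$\Hom(\calo_E(1),X_\calt([\bfp]))=\Hom(\calo_\bfp,\calt)$, the bundle $\calf_h(1)$ is the one with
$\bfz=\bfp$.
\end{sit}

\subsection*{The Blocks of Size Two}

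\begin{lemma}\label{two}
Let $\calt$ be a torsion sheaf supported in $x_0\neq0$, and let $b_1,b_2$ act on $T=H^0(\calt)$ as the
affine coordinate functions. Then $X_\calt\subset\calo_E(1)\otimes T$ is generated by $\ell_1T$ and
$\ell_2T$, and $N_b$, acting on $S\otimes(T\oplus T)$, is a presentation for these generators.
\end{lemma}

\begin{proof}
The sequence $\ell_1,\ell_2$ is regular on $S\otimes T$, and the quotient $T[x_0]$ sheafifies to $\calt$.
Hence $X_\calt(-1)$ is the sheafification of $(\ell_1,\ell_2)(S\otimes T)/f(S\otimes T)$. The relations of
this module are the Koszul relation and $f=\ell_1\Delta_1f+\ell_2\Delta_2f$, which are the columns of $N_b$.
\end{proof}

\subsection*{The Moore Blocks}
For the rest of this section we are in the situation of (\ref{labels}). Note that $M_{a,x}$ has rank
exactly $2$ at each point of $E$ when $a_0a_1a_2\neq0$, as its determinant would otherwise be singular there.
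In particular, the row $v$ in (\ref{labels}) exists.

\begin{lemma}\label{moore}
If $a$ is an $h$--jet with $3\bfa\neq\fo$, then $\coker M_{a,x}\cong X_\calt([\fo])$ for
$\calt=\calo_E/\fm_{3\bfa}^h$. For $h=1$ this is the line bundle $\calo_E(1)([\fo]-[3\bfa])$.
\end{lemma}

\begin{proof}
Let first $h=1$. The cokernel of $M_{a,x}\colon\calo_{\PP^2}(-1)^3\to\calo_{\PP^2}^3$ is a line bundle on $E$
of Euler characteristic $3$, thus of degree $3$. Its first generator is a nonzero section that vanishes
wherever the last two rows of $M_{a,x}$ are dependent. At the three points
\[
x=(a_0,\omega a_2,\omega^2a_1)\,,\qquad\omega^3=1\,,
\]
the last row is $\omega$ times the middle one, so these points form the divisor of that section. For
$\omega=1$ the point is $-\bfa$. For $\omega\neq1$ the automorphism $\diag(1,\omega,\omega^2)$ has order $3$ and
no fixed point on $E$, so it is translation by a $3$--torsion point. The three points therefore add up to
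$-3\bfa$. Since $\calo_E(1)=\calo_E(3[\fo])$, the claim follows for $h=1$.

Now let $a$, scaled so that $a_0=1$, vary over $U=E\setminus E[3]$. The cokernel of $M_{a,x}$ has constant
fibre dimension one on the reduced scheme $E\times U$, so it is a line bundle. Let $D\subset E\times E$ be
the diagonal. By the first part and the seesaw theorem, this line bundle agrees, up to a line bundle from
$U$, with the pullback of
\[
\mathcal P=pr_1^*\calo_E(1)([\fo])\otimes\calo(-D)
\]
along $\id\times3\colon E\times U\to E\times E$. Multiplication by $3$ is \'etale, so it maps the jet
$\Spec\Lambda_h\subset U$ isomorphically onto $\Spec(\calo_E/\fm_{3\bfa}^h)$. Restricting to the jet and
pushing forward to $E$ gives $\coker M_{a,x}\cong pr_{1*}(\mathcal P\otimes pr_2^*\calt)$, which is
$X_\calt([\fo])$ by \eqref{XT}.
\end{proof}

\subsection*{Linking the Blocks}

\begin{sit}
A row label $b$ is a morphism $\Spec\Lambda_h\to E$, constant unless $b$ is initial. Let $\calt_b$ be the
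direct image of the structure sheaf and $X_b=X_{\calt_b}$, so that $X_b=\coker N_b$ by Lemma \ref{two}.
This bundle is filtered by $h$ copies of $\calo_E(1)(-[\bfb])$, and it is their direct sum if $b$ is not initial.

Assume $c>0$. Then every column label $a$ lies in $K^3$. If $Y_a$ denotes the line bundle presented by
$M_{a,x}$, the corresponding block of $A$ has cokernel $Y_a\otimes\Lambda_h$.
\end{sit}

\begin{lemma}\label{link}
Let $c>0$. Each $\Ext^1(Y_{a^j},X_{b^i})$ is a free $\Lambda_h$--module of rank one. The cokernel $F$ of the
matrix $A$ in Theorem A is an extension of $\calo_E$--modules
\[
0\lto\mathbf X=\bigoplus_iX_{b^i}\lto F\lto\mathbf Y=\bigoplus_jY_{a^j}\otimes\Lambda_h\lto0\,.
\]
The component $\Lambda_h\to\Ext^1(Y_{a^j},X_{b^i})$ of its class is bijective if $q_{ij}=1$ and zero otherwise.
\end{lemma}

\begin{proof}
Write $a=a^j$ and $b=b^i$. By Lemma \ref{moore}, $Y_a$ has degree $3$ and differs from $\calo_E(1)$, so
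$\Ext^*(Y_a,\calo_E(1))=0$. The connecting map
\[
\Hom(Y_a,\calt_b(1))\lto\Ext^1(Y_a,X_b)
\]
of \eqref{XT} is thus an isomorphism of $\Lambda_h$--modules, and its source is free of rank one.

As $\det M_{a,b}=0$, we have $vM_{a,b}=0$, and (\ref{divdiff}) gives
\begin{equation}\label{linkeq}
(\ell_1,\ell_2)\cdot C_{b,a}=x_0\,v\cdot M_{a,x}\,.
\end{equation}
The left side vanishes modulo $\ell_1,\ell_2$. So the row $-x_0v$ induces a map
$\psi_{ij}\colon Y_a\to\calt_b(1)$, which generates $\Hom(Y_a,\calt_b(1))$ because $v$ is nonzero modulo $t$.
Extend it $\Lambda_h$--linearly to $Y_a\otimes\Lambda_h$.

The diagonal blocks of $A$ are injective, so the displayed sequence is exact on $\PP^2$. For each $i$, map the
generators of $F$ to $\calo_E(1)\otimes\Lambda_h$ by $(\ell_1,\ell_2)$ on the block of $b^i$, by $-q_{ij}x_0v$
on the block of $a^j$, and by zero elsewhere. By \eqref{linkeq} this kills the columns of $A$. We obtain a
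morphism from our sequence to the direct sum of the sequences \eqref{XT} for the $\calt_{b^i}$, which is the
identity on $\mathbf X$ and $(q_{ij}\psi_{ij})$ on $\mathbf Y$. Hence $F$ is the pullback along
$(q_{ij}\psi_{ij})$. In particular it is an $\calo_E$--module, and its class is as stated.
\end{proof}

\begin{proposition}\label{packet}
Let $c>0$, and let $F$ belong to a labelling of $Q_{c,e}$. Let $F'$ belong to an extension of this
labelling by one further packet.
\begin{enumerate}[\rm(a)]
\item If the packet consists of $c$ columns with label $a$, there is a universal extension
$0\to F\to F'\to Y_a^{hc}\to0$.
\item If it consists of $e>0$ rows with label $b$, there is a universal extension
$0\to X^{he}\to F'\to F\to0$ with $X=\calo_E(1)(-[\bfb])$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Lemma \ref{moore} and the condition on the points $3\bfa^j$, the bundle $\mathbf Y$ is a sum of line
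bundles of degree $3$ different from $Y_a$. Thus $\Ext^*(Y_a,\mathbf Y)=0$ and
\[
\Ext^1(Y_a,F)\cong\bigoplus_{i=1}^c\Ext^1(Y_a,X_{b^i})\,.
\]
By Lemma \ref{link}, $F'$ is an extension of $Y_a\otimes\Lambda_h^c$ by $F$. As the new square is $\id_c$, its
connecting map sends the $i$-th copy of $\Lambda_h$ bijectively onto the $i$-th summand.

(b) The bundle $\mathbf X$ is filtered by line bundles of degree $2$ different from $X$. Thus
$\Ext^*(\mathbf X,X)=0$ and $\Ext^1(F,X)\cong\Ext^1(\mathbf Y,X)$, to which each of the $he$ line bundle summands of
$\mathbf Y$ contributes one dimension. The new square is $\id_e$ and the new blocks $C_{b,a^j}$ do not involve $t$.
By Lemma \ref{link}, each of these summands is therefore linked to its own copy of $X$, by a nonzero class.
So the connecting map is bijective.
\end{proof}

\subsection*{End of the Proof of Theorem A}
\begin{sit}
The matrix $A$ is square and its entries are linear or quadratic, so it is a minimal presentation as soon as
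its cokernel is a bundle on $E$. For $(c,e)=(0,1)$ all three assertions follow from Lemma \ref{moore} and
(\ref{slope3}), as $3\bfa$ runs through $E\setminus\{\fo\}$.

Let $c>0$ and fix the labels of the packets other than the initial one. Let $\Psi$ be the functor
$\calt\mapsto X_\calt$, followed by one twist $\Tw_{Y_a}$ or $\Tw^{-1}_{\calo_E(1)(-[\bfb])}$ for each of these
packets in turn. It is fully faithful and independent of $h$. By Lemma \ref{twists},
\[
E(K)\lto\Ind_h(c,e)\,,\qquad\bfq\longmapsto F_{\bfq,h}=\Psi(\calo_E/\fm_\bfq^h)\,,
\]
is a bijection. Lemma \ref{two} and Proposition \ref{packet} give $\coker A\cong F_{\bfb^1,h}$ by induction on the
number of packets. This proves (a).

The universal extensions show that, for every $\bfq$,
\[
\det F_{\bfq,1}\cong\calo_E(1)(-[\bfq])\otimes\bigotimes_{i>1}\calo_E(1)(-[\bfb^i])\otimes
\bigotimes_j\calo_E(1)([\fo]-[3\bfa^j])\,.
\]
So the determinant is a bijection $\Ind_1(c,e)\to\Pic^{2c+3e}(E)$. Moreover,
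$\Hom(F_{\bfq',1},F_{\bfq,h})\neq0$ exactly when $\bfq'=\bfq$. Hence each $F\in\Ind_h(c,e)$ receives a nonzero
map from a unique $F_0\in\Ind_1(c,e)$, and $\det F_0$ is a complete invariant of $F$. This description makes
no reference to labels. For $F=\coker A$ the invariant is $\calo_E((2c+3e+1)[\fo]-[\bfs])$, which proves (c).

For (b) it remains to see that every point occurs as $\bfs$. This is clear if $e=0$. If $e>0$, the first row and
the first column are packets by themselves. Once all other labels are chosen, $\bfb^1$ and $3\bfa^1$ only have to
avoid finite subsets of the infinite group $E(K)$, so their sum can be prescribed.\qed
\end{sit}

\section{Proof of Theorem B}

We return to an arbitrary field and to the notation of (\ref{module}). This time every step of the algorithm
uses one of the same two line bundles,
\[
X=\calo_E(1)(-[\bfp])\,,\qquad Y=\calo_E(1)\,.
\]
We identify $\Lambda$--modules of finite length with torsion sheaves supported in $\{\bfp,\bfz\}$, and write
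$K_\bfp=\Lambda/(b_1)$.

\subsection*{The Bundle of a Module with a Subspace}

\begin{sit}
Let $T$ be any $\Lambda$--module of finite length and put $Y_T=X_T([\bfp])$. The rational section
$y=g_2/x_1=-g_1/x_2$ of $\calo_E(1)$ is regular away from $\bfp$. It has a simple pole at $\bfp$, where
$g_2(\bfp)\neq0$ because $x_1=0$ is not the tangent. For $w\in T$ consider the rational section
\[
s(w)=y\otimes b_1w-x_0\otimes\kappa w
\]
of $\calo_E(1)\otimes T$. One has $P_1(b)=0$ and $P_2(b)=-f(b)=0$, whence
\begin{equation}\label{srel}
x_i\,s(w)=P_iw=\ell_1(\Delta_1P_i)w+\ell_2(\Delta_2P_i)w\,,\qquad i=1,2\,.
\end{equation}
\end{sit}

\begin{lemma}\label{fibre}
Each $s(w)$ is a global section of $Y_T$, and $s$ induces an isomorphism of vector spaces
$T\to Y_T/X_T$ that is natural in $T$.
\end{lemma}

\begin{proof}
The right side of \eqref{srel} is a section of $X_T(1)$ by Lemma \ref{two}, and $x_1,x_2$ generate the ideal of
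$\bfp$. This gives the first claim. If $s(w)$ lies in $X_T$, it has no pole, so $b_1w=0$. Then $\kappa w=g_2(\bfp)w$,
and $x_0\otimes w$ lies in $X_T$, which by \eqref{XT} means that $w=0$. Both spaces have dimension $\rank X_T$, and
naturality is clear from the formula for $s$.
\end{proof}

\begin{defn}
For a $K$--subspace $W\subseteq T$, let $F(T,W)\subseteq Y_T$ be the subsheaf generated by $X_T$ and $s(W)$. It is a
vector bundle that fits into a natural exact sequence
\begin{equation}\label{FTW}
0\lto X_T\lto F(T,W)\lto\calo_\bfp\otimes W\lto0\,.
\end{equation}
For instance, $F(K_\bfp,0)=X$ and $F(K_\bfp,K_\bfp)=Y$.
\end{defn}

\begin{lemma}\label{pairs}
\begin{enumerate}[\rm(a)]
\item A short exact sequence of modules $T_i$ that restricts to a short exact sequence of subspaces $W_i$
induces a short exact sequence of the bundles $F(T_i,W_i)$.
\item One has $\Hom(Y,F(T,W))\cong\{w\in W\mid b_1w=0\}$.
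\item One has $\Hom(F(T,W),X)\cong\big(T/(W+b_1T)\big)^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{FTW} and the exactness of $T\mapsto X_T$. By Lemma \ref{twists}(a), every morphism
$X_T\to X_{T'}$ or $Y_T\to Y_{T'}$ is induced by a unique $\Lambda$--linear map $u\colon T\to T'$. By Lemma
\ref{fibre}, the induced map carries $F(T,W)$ into $F(T',W')$ exactly when $u(W)\subseteq W'$.
Morphisms $Y\to F(T,W)\subseteq Y_T$ thus correspond to the maps $K_\bfp\to T$ with image in $W$, which is (b).
A morphism $F(T,W)\to X$ is determined by its restriction to $X_T$, so these correspond to the maps
$T\to K_\bfp$ that kill $W$, which is (c).
\end{proof}

\subsection*{Its Matrix Factorization}

\begin{sit}\label{Btilde}
The definition of the $P_i$ gives
\[
x_2P_1-x_1P_2-b_1f=0\,,\qquad g_1P_1+g_2P_2+\kappa x_0f=0\,.
\]
Expand $P_1,P_2,f$ as in (\ref{divdiff}). Since $\ell_1,\ell_2$ is a regular sequence in $S\otimes\Lambda$, there are
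unique forms $\gamma,\eta\in S\otimes\Lambda$ with
\begin{align*}
\big(x_2\Delta_kP_1-x_1\Delta_kP_2-b_1\Delta_kf\big)_{k=1,2}&=\gamma\cdot(\ell_2,-\ell_1)\,,\\
\big(g_1\Delta_kP_1+g_2\Delta_kP_2+\kappa x_0\Delta_kf\big)_{k=1,2}&=\eta\cdot(\ell_2,-\ell_1)\,.
\end{align*}
With these, direct multiplication shows that $\widetilde A\widetilde B=f\id_4$ for
\[
\widetilde B=\begin{pmatrix}
\Delta_2f&-\Delta_1f&\eta&-\gamma\\
\ell_1&\ell_2&-\kappa x_0&-b_1\\
0&0&-g_1&x_2\\
0&0&-g_2&-x_1
\end{pmatrix}.
\]
Let $\beta$ be the second row and $\nu$ the last column of $\widetilde B$, so that $\widetilde A\nu=(0,0,0,f)^T$.
\end{sit}

\begin{proposition}\label{present}
Let $W,V\subseteq T$ be subspaces with $T=b_1W\oplus V$. Then $F(T,W)$ is the cokernel sheaf of the first three rows
of $\widetilde A$, viewed as a map
\[
S\otimes(T\oplus V\oplus W\oplus W)\lto S\otimes(T\oplus T\oplus W)\,.
\]
\end{proposition}

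\begin{proof}
In \eqref{FTW}, the subsheaf is presented over $\PP^2$ by $N_b$ and the quotient by $(x_1,x_2)$. The relations of the
quotient lift to \eqref{srel}. This proves the claim with $T$ in place of $V$. The first three rows of $\widetilde A$
annihilate $\nu w=(-\gamma w,-b_1w,x_2w,-x_1w)^T$ for $w\in W$. The relations given by the second column on $b_1W$ are
therefore consequences of those in the other three columns, and can be omitted.
\end{proof}

\begin{sit}\label{second}
In the same situation put $W_0=\{w\in W\mid b_1w=0\}$ and choose a complement, $W=W_0\oplus W_1$.
Follow the last row of $\widetilde A$ by the projection $W\to W_0$ to obtain a square matrix
\[
A\colon S\otimes(T\oplus V\oplus W\oplus W)\lto S\otimes(T\oplus T\oplus W\oplus W_0)\,.
\]
If $W_0=0$, this is the matrix of Proposition \ref{present}. Define $\rho\colon T\to W_1$ by $\rho(V)=0$ and
$\rho(b_1w)=w$ for $w\in W_1$, and set
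\begin{equation}\label{B}
B=\widetilde B+\nu\circ\rho\circ\beta\qquad\text{on }S\otimes(T\oplus T\oplus W\oplus W_0)\,.
\end{equation}
The second row of $B$ is $(1-b_1\rho)\beta$ and takes values in $S\otimes V$, while the last two rows take values in
$S\otimes W$. So $B$ maps to the source of $A$. Further,
$\widetilde AB=f\id+(0,0,0,f\rho\beta)^T$, and the projection to $W_0$ kills the second term. Hence $AB=f\id$, and
$(A,B)$ is a matrix factorization.
\end{sit}

\subsection*{The Euclidean Algorithm on Pairs}

\begin{sit}\label{steps}
From a pair $(T,W)$ we build two new pairs $(T',W')$. A bar denotes the class in $T/W$.
\begin{align*}
\text{(I)}\quad&T'=W\oplus T\,,&&W'=W\oplus0\,,&
\varphi\cdot(w,u)&=\big(\varphi(\bfp)w,\ (\delta\varphi)w+\varphi u\big)\,,\\
\text{(II)}\quad&T'=T\oplus T/W\,,&&W'=T\oplus0\,,&
\varphi\cdot(u,\bar u')&=\big(\varphi u,\ \overline{(\delta\varphi)u}+\varphi(\bfp)\bar u'\big)\,.
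\end{align*}
Both rules define $\Lambda$--modules, because
\[
\delta(\varphi\psi)=(\delta\varphi)\psi(\bfp)+\varphi\,\delta\psi=(\delta\varphi)\psi+\varphi(\bfp)\,\delta\psi\,.
\]
For $c,e>0$, the pair attached to $(c,e)$ in (\ref{module}) arises from that of the predecessor by (I) if $c>e$,
and by (II) if $c\leqslant e$. Indeed, in the first case no arrow ends at a new vertex $i$, and a path of positive
length from $i$ is the arrow $i\to i+e$ followed by a path in the old tree. So the entry of $\varphi$ at $(j,i)$,
for $j$ old, is the entry of $\delta\varphi$ at $(j,i+e)$. In the second case no arrow starts at a new vertex $j$, and
the entry of $\varphi$ at $(j,i)$, for $i$ old, is that of $\delta\varphi$ at $(j-c,i)$.
\end{sit}

\begin{proposition}\label{induct}
Suppose that $F=F(T,W)$ lies in $\Ind_h(c,e)$, so that $\dim W=he$ and $\dim T/W=hc$.
\begin{enumerate}[\rm(a)]
\item If $e>0$, construction {\rm(I)} gives $F(T',W')\cong\Tw_X^{-1}F$.
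\item If $c>0$, construction {\rm(II)} gives $F(T',W')\cong\Tw_YF$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $F'=F(T',W')$. We use the identities $\varphi=\varphi(\bfp)+b_1\delta\varphi$ and $\delta b_1=1$.

(a) By Lemma \ref{twists}(c) we have $\Hom(F,X)=0$, so $W+b_1T=T$ by Lemma \ref{pairs}(c). The map
\[
\pi\colon T'\to T\,,\qquad\pi(w,u)=w+b_1u\,,
\]
is therefore surjective. It is $\Lambda$--linear and maps $W'$ bijectively onto $W$. Since
$b_1\cdot(w,u)=(0,\pi(w,u))$, its kernel is killed by $b_1$ and so is isomorphic to $K_\bfp^{he}$.
Lemma \ref{pairs}(a) yields an exact sequence
\[
0\lto X^{he}\lto F'\lto F\lto0\,.
\]
The same formula shows that $b_1T'=0\oplus T$. Thus $W'+b_1T'=T'$ and $\Hom(F',X)=0$. The connecting map
$\Hom(X^{he},X)\to\Ext^1(F,X)$ is then injective, and bijective by dimension. Now apply Lemma \ref{twists}(c).

(b) Here $\Hom(Y,F)=0$, so $b_1$ is injective on $W$ by Lemma \ref{pairs}(b). The map
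\[
\iota\colon T\to T'\,,\qquad\iota(u)=(b_1u,\bar u)\,,
\]
is therefore injective. It is $\Lambda$--linear, and as $b_1\cdot(u,\bar u')=\iota(u)$, its cokernel is isomorphic to
$K_\bfp^{hc}$. Moreover, $\iota$ maps $W$ into $W'$ and induces a bijection $T/W\to T'/W'$, so that
$W'/\iota W\cong T'/\iota T$. Lemma \ref{pairs}(a) yields an exact sequence
\[
0\lto F\lto F'\lto Y^{hc}\lto0\,.
\]
On $W'$ the element $b_1$ acts as the injective map $\iota$, so $\Hom(Y,F')=0$. As before, the extension is
universal, and Lemma \ref{twists}(b) applies.
\end{proof}

\begin{lemma}\label{complement}
The spaces in {\rm(\ref{module})} satisfy $T=b_1W\oplus V$. Outside the exceptional case, $b_1$ is injective on $W$.
\end{lemma}

\begin{proof}
This is clear for $(1,0)$ and in the exceptional case. For $(0,1)$ with $\bfz\neq\bfp$, the element $b_1$ is a unit in $Z$.
If $c>e>0$, the last step is (I). Then $b_1$ maps $W$ bijectively onto the summands with index $e<i\leqslant2e$, and $V$ is
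the sum of the others.

If $0<c\leqslant e$, the last step is (II), from $(T,W)$ to $(T',W')$ say, and the new space $V$ is $V\oplus0$.
Suppose that $b_1\cdot(u,0)=(b_1u,\bar u)$ lies in $V\oplus0$. Then $u\in W$ and $b_1u\in V$, so $u=0$ by induction.
Hence $b_1$ is injective on $W'$ and the sum $b_1W'+V$ is direct. Its dimension is $\dim T+hc=\dim T'$.
\end{proof}

\subsection*{The Proof of Theorem B}

\begin{sit}
Outside the exceptional case, Lemma \ref{complement} and Proposition \ref{present} show that $A$ is a square matrix
with cokernel $F(T,W)$. Its entries are linear or quadratic, so it is a minimal presentation, and (\ref{second}) with
$W_0=0$ gives the second factor.

If $c=0$, then $F(T,W)=X_Z([\bfp])$, and (a) and (b) are (\ref{slope3}). If $c>0$, start from $F(Z,0)=X_Z$ and follow
the Euclidean algorithm from $(1,0)$ back to $(c,e)$. By (\ref{steps}) and Proposition \ref{induct}, $F(T,W)$ is the
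image of $X_Z$ under a composition of the functors $\Tw_X^{-1}$ and $\Tw_Y$. This composition depends only on $\bfp$
and $(c,e)$, and by Lemma \ref{twists}(b),(c) it maps $\Ind_h(1,0)$ bijectively onto $\Ind_h(c,e)$. Together with
Lemma \ref{twists}(a), this proves (a) and (b).
\end{sit}

\begin{sit}\label{atiyah}
In the exceptional case, $A$ is the matrix of (\ref{second}) for $W_0=Kb_1^{h-1}$ and $W_1=\ker\epsilon$. It is a map
\[
A\colon\calo_{\PP^2}(-1)^{3h}\oplus\calo_{\PP^2}(-2)\lto\calo_{\PP^2}^{3h}\oplus\calo_{\PP^2}(1)
\]
without nonzero constant entries. As it is part of a matrix factorization, its cokernel $G$ is a vector bundle on $E$,
and the rank is $h+1$ because $\det A$ has degree $3h+3$. By Proposition \ref{present} and (\ref{slope3}), the quotient
of $G$ by the image of $\calo_{\PP^2}(1)$ is $F(T,T)=\calf_h(1)$. That image thus has rank one, and we obtain an exact
sequence
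\begin{equation}\label{Fseq}
0\lto\calo_E(1)\lto G\lto\calf_h(1)\lto0\,.
\end{equation}
So $G(-1)$ is semistable of degree $0$ with all Jordan--H\"older factors equal to $\calo_E$, and each nonzero direct
summand of it has a nonzero section. But the presentation gives $\dim H^0(G(-1))=1$. Hence $G(-1)$ is indecomposable and
equals $\calf_{h+1}$. This proves (c) and completes the proof of Theorem B.\qed
\end{sit}

\subsection*{The Remaining Slopes}

\begin{proof}[Proof of Corollary \ref{all}]
If $A\colon\calg_1\to\calg_0$ presents $F$, then $A^T$ presents $F^\vee(3)$, and $B$ presents
$A\calg_1/f\calg_0$, the kernel of $\calg_0|_E\to F$. A nonzero constant entry in $B$ would split off a summand
$\calo_E(n)$ from $F$. So for the matrices of Theorem B all four presentations are minimal.

The matrices $A$ present all indecomposable bundles with slope in $[2,3]$ except $\calo_E(1)$.
In Theorem B(a) we have $\calg_0=H^0(F)\otimes\calo_{\PP^2}$, so $B$ presents $\Omega F$. In Theorem B(c) the summand
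$\calo_E(1)$ of $\calg_0|_E$ maps isomorphically onto the subbundle in \eqref{Fseq}. As $H^0(\calg_0)=H^0(G)$, the
induced map $\calo_E^{3h}\to\calf_h(1)$ is the evaluation map, and $B$ presents $\Omega(\calf_h(1))$.
By Lemma \ref{twists}(d), the matrices $B$ therefore present all indecomposable bundles with slope in $[-2,-3/2]$.

Up to twists, the transposes account for the slopes in $[-3,-2]$ and in $[3/2,2]$, again with the sole exception of a twist
of $\calo_E$. Twisting by $\calo_E(1)$ adds $3$ to the slope, and these four intervals cover all slopes modulo $3$.
\end{proof}

\end{document}
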